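\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\M{{\operatorname{M}}}
\newcommand\dist{{\operatorname{dist}}}
\newcommand\red{{\operatorname{red}}}
\newcommand\blue{{\operatorname{blue}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[The bilinear inverse theorem via Schur's test]{A short proof of the inverse theorem for the bilinear $L^2$ wave estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that the bilinear $L^2$ estimate for two transverse waves improves by any prescribed factor $\delta$ after one deletes $O(\delta^{-O(1)})$ null tubes, which depend only on the wave of lower frequency. His argument iterates a wave table decomposition from bilinear restriction theory. We give a self-contained proof which needs neither wave packets nor induction on scales. The idea is to regard the squared modulus of the low-frequency wave as a weight, and to apply the $TT^*$ method and Schur's test to the other wave.
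\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $n \geq 2$, and write $z = (t,x)$ for a point of $\R \times \R^n$. Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $n$, and $\langle y \rangle := 1+|y|$. For compactly supported $f \in L^2(\R^n)$, the functions
$$ U_\pm f(t,x) := \int_{\R^n} e^{2\pi i (x \cdot \xi \pm t|\xi|)} f(\xi)\ d\xi $$
are bounded smooth solutions of the wave equation, of \emph{mass} $\M(U_\pm f) := \|f\|_{L^2}^2$. As in \cite{tao:inverse}, we call $U_+ f$ a \emph{red wave of frequency $2^k$}, and $U_- f$ a \emph{blue wave of frequency $2^k$}, when $f$ is supported in
$$ \Xi_k := \{ \xi \in \R^n : 2^k \leq |\xi| \leq 2^{k+1},\ \angle(\xi,e_1) \leq \pi/8 \}. $$

If $\phi$ is red of frequency $1$ and $\psi$ is blue of frequency $2^k \geq 1$, then one has the classical estimate
\begin{equation}\label{basic}
\| \phi \psi \|_{L^2(\R \times \R^n)} \lesssim \M(\phi)^{1/2} \M(\psi)^{1/2}.
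\end{equation}
Tao \cite{tao:inverse} described, in terms of $\phi$ alone, the part of spacetime on which \eqref{basic} can come close to being attained, and used this in his work on large data wave maps \cite[Appendix F]{tao:heatwave}. Our purpose is to give an elementary proof of his theorem.

\subsection{The equal-frequency case}

We first explain the idea informally when $k=0$. Given a region $\Omega$, view $\|\phi\psi\|_{L^2(\Omega)}$ as the $L^2$ norm of $\psi$ with weight $1_\Omega |\phi|^2$. The $TT^*$ method and Schur's test give
$$ \|\phi\psi\|_{L^2(\Omega)}^2 \leq \M(\psi) \sup_{z_0} \int_\Omega |K(z-z_0)| |\phi(z)|^2\ dz, $$
where $K$ is the kernel of the frequency-localised blue propagator. This kernel is $O(\langle z \rangle^{-1/2})$, and is concentrated in the unit neighbourhood of the cone of blue light rays. Red waves cross that cone transversally, so the integral of $|\phi|^2$ over any translate of the neighbourhood is $O(\M(\phi))$. Thus the integral above is bounded before any use is made of the factor $\langle z-z_0 \rangle^{-1/2}$, and that factor is pure gain. Splitting the integral at $|z-z_0| = L$ yields
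\begin{equation}\label{model}
\|\phi\psi\|_{L^2(\Omega)}^2 \lesssim \left( \sup_{z_0} \|\phi\|_{L^2(\Omega \cap B(z_0,L))}^2 + L^{-1/2} \M(\phi) \right) \M(\psi).
\end{equation}
The bilinear problem has become a linear one: it remains to choose $\Omega$ so as to avoid the places where $\phi$ concentrates.

\subsection{Main result}

For general $k$, tubes take the place of the balls in \eqref{model}. By a \emph{tube} we always mean an infinite tube in a blue direction,
$$ T = \{ (t,x) : |x - x_0 - (t-t_0)\omega| \leq 1 \}, \qquad \omega \in S^{n-1},\quad \angle(\omega,e_1) \leq \pi/8. $$
We write $rT$ for the set obtained by replacing the radius $1$ by $r$.

\begin{theorem}[Profile decomposition]\label{main}
For every red wave $\phi$ of frequency $1$ and every $0 < \delta < 1$, there is a union $X$ of $O(\delta^{-2(2n+1)^2})$ tubes such that
$$ \| \phi \psi \|_{L^2((\R \times \R^n) \backslash X)} \lesssim \delta \M(\phi)^{1/2} \M(\psi)^{1/2} $$
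whenever $k \geq 0$ and $\psi$ is a blue wave of frequency $2^k$.
\end{theorem}

This is \cite[Theorem 1.11]{tao:inverse}, with an explicit (and unoptimised) exponent in place of $O(1)$. The proof given there is the only earlier one that we know of. It starts from the wave table decomposition \cite[Proposition 15.1]{tao:cone}, which grew out of Wolff's work \cite{wolff} on bilinear restriction, and iterates it through all scales. It then locates the concentration set of $\psi$ by means of a covering lemma for tubes, and finally eliminates the dependence on $\psi$ by a mass decrement argument. Wave tables also underlie the later bilinear estimates for unbalanced frequencies in \cite{candy}, \cite{ch}.

Here we replace these steps by three applications of one weighted inequality, Lemma \ref{schur}. The first bounds a red wave near a blue cone. The second gives an analogue of \eqref{model} which is uniform in $k$. The third shows that a greedy choice of tubes terminates. Beyond basic Fourier analysis and integration by parts, the only result that we quote is van der Corput's lemma.

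Several of the ingredients are known. Lemma \ref{schur} is a standard weighted form of the Tomas--Stein $TT^*$ argument; see e.g.\ \cite{shayya} for a similar use of kernel decay against weights controlled on tubes. The fact that the rays of one colour through a point form a hypersurface transverse to the other colour is central to \cite{wolff}. The resulting bound \eqref{flux} is the energy estimate on cones of the opposite colour from \cite[Section 13]{tao:cone}, which we reprove. From \cite{tao:inverse} we keep the almost orthogonal splitting of $\psi$ into frequency cubes of unit scale. We also keep the plan of making $\phi$ small on every tube: Proposition \ref{rays} is a variant of \cite[Proposition 3.1]{tao:inverse}, and rests on the same decay and transversality. The new step is Proposition \ref{local}, which passes directly from the size of $\phi$ on tubes to the bilinear estimate.

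\section{A weighted inequality and its consequences}

\begin{lemma}[Weighted inequality]\label{schur}
Let $a \geq 0$ be a bounded, compactly supported function on $\R^n$, and let $f \in L^2(\R^n)$ vanish outside $\{a \geq 1\}$. Fix a sign, and put $u := U_\pm f$ and $K := U_\pm a$. Then for every bounded measurable $w \geq 0$ on $\R \times \R^n$,
$$ \int w |u|^2\ dz \leq \M(u) \sup_{z_0 : w(z_0) > 0} \int |K(z-z_0)| w(z)\ dz. $$
\end{lemma}

\begin{proof}
By monotone convergence we may take $w$ to have bounded support, so that the left-hand side $I$ is finite. We have $I = \int f h\ d\xi$, where
$$ h(\xi) := \int e^{2\pi i (x \cdot \xi \pm t|\xi|)} w(z) \overline{u(z)}\ dz. $$
By Cauchy--Schwarz,
$$ I^2 \leq \M(u) \int a |h|^2\ d\xi = \M(u) \iint K(z-z_0) w(z) w(z_0) \overline{u(z)} u(z_0)\ dz dz_0. $$
Since $2|u(z) u(z_0)| \leq |u(z)|^2 + |u(z_0)|^2$ and $|K|$ is even, the double integral is at most $I$ times the supremum in the statement.
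\end{proof}

To apply this we need pointwise bounds on $K$. Let $S$ be the cap $\{ \theta \in S^{n-1} : \angle(\theta,e_1) \leq \pi/4 \}$, and define the double cones
$$ \Gamma_\blue := \{ (s, s\theta) : s \in \R, \theta \in S \}, \qquad \Gamma_\red := \{ (s,-s\theta) : s \in \R, \theta \in S \}, $$
which are exchanged by time reversal. We set
$$ d_\blue(z) := \dist(z,\Gamma_\blue), \qquad W_\blue(z) := \langle d_\blue(z) \rangle^{-n-2}, $$
and define $d_\red$ and $W_\red$ in the same way. Fix a smooth $\eta \geq 0$ on $\R^n$ which equals $1$ on $B(0,\frac{1}{100})$ and is supported in $B(0,\frac{1}{50})$. The next bound is of a familiar type, but we include a proof because its uniformity in the frequency matters.

\begin{lemma}[Kernel bound]\label{kernel}
Let $\xi_0 = N\omega$, where $N \geq 1$, $\omega \in S^{n-1}$ and $\angle(\omega,e_1) \leq \pi/8$. Then $K := U_- [\eta(\cdot - \xi_0)]$ obeys
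$$ |K(t,x)| \lesssim \left( 1 + \frac{|t|}{N} + |x-t\omega| \right)^{-1/2} W_\blue(t,x). $$
\end{lemma}

\begin{proof}
Fix $(t,x)$, and write
$$ \lambda := |x-t\omega|, \quad \mu := |t|/N, \quad \Phi(\xi) := x \cdot \xi - t|\xi|, \quad B := B(\xi_0,\tfrac{1}{50}). $$
Note that $d_\blue(t,x) \leq \lambda$. As $K = O(1)$, we may assume $\lambda + \mu \geq 2$.

Suppose first that $\mu \leq 10\lambda$. On $B$ we have $|\frac{\xi}{|\xi|} - \omega| \leq \frac{1}{25N}$, so $\nabla \Phi$ differs from $x - t\omega$ by at most $\mu/25 \leq \lambda/2$. Thus $|\nabla \Phi| \sim \lambda$, while each higher derivative of $\Phi$ is $O(\mu) = O(\lambda)$. Repeated integration by parts gives $|K(t,x)| \lesssim \lambda^{-n-3}$, which suffices.

Now suppose that $\mu > 10\lambda$. Then $|t| \geq \mu \geq 1$ and $|x/t - \omega| < 1/10$. The direction $\theta$ of $x/t$ therefore lies in $S$, and
\begin{equation}\label{near}
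d_\blue(t,x) \leq |x-t\theta| = \big| |t| - |x| \big| \leq \big| t^2 - |x|^2 \big| / |t|.
\end{equation}
Van der Corput's lemma \cite[Chapter VIII, \S 1.2]{stein} states that if $\varphi$ is smooth and real with $|\varphi''| \gtrsim \mu$ on an interval, then $|\int e^{2\pi i \varphi} b| \lesssim \mu^{-1/2} \|b'\|_{L^1}$ for all smooth $b$ supported in that interval. Since $n \geq 2$, there is a unit vector $v$ orthogonal to $\omega$, and on $B$ we have
$$ |\partial_v^2 \Phi| = |t| \frac{|\xi|^2 - (\xi \cdot v)^2}{|\xi|^3} \sim \mu. $$
Applying van der Corput's lemma on each line parallel to $v$, we obtain
\begin{equation}\label{vdc}
|U_- b(t,x)| \lesssim \mu^{-1/2} \| \nabla b \|_{L^\infty}
\end{equation}
for all smooth $b$ supported in $B$.

To gain decay away from the cone, let $r := |\xi|$, and let $P$ be the following differential operator in $\xi$:
$$ P := \frac{1}{t} \Delta - 2\pi i \left( 2\partial_r + \frac{n-1}{r} \right). $$
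The product rule gives $\Delta( e^{-2\pi i t r} b ) = e^{-2\pi i t r} ( tPb - 4\pi^2 t^2 b )$. Integrating this against $e^{2\pi i x \cdot \xi}$, we find
$$ 4\pi^2 \frac{t^2 - |x|^2}{t}\, U_- b(t,x) = U_- (Pb)(t,x). $$
The coefficients of $P$ and their derivatives are bounded on $B$, uniformly in $N \geq 1$ and $|t| \geq 1$. Hence, iterating this identity $j$ times and using \eqref{near} and \eqref{vdc}, we get $d_\blue(t,x)^j |K(t,x)| \lesssim \mu^{-1/2}$ for $0 \leq j \leq n+2$. This proves the lemma.
\end{proof}

Let us combine the two lemmas. If $\xi_0 = N\omega$ is as above, and $\psi = U_- g$ with $g$ supported within $\frac{1}{100}$ of $\xi_0$, then
\begin{equation}\label{blue}
\int w |\psi|^2 \lesssim \M(\psi) \sup_{z_0} \int \frac{W_\blue(z-z_0)}{\langle x - x_0 - (t-t_0)\omega \rangle^{1/2}} w(z)\ dz.
\end{equation}
For a red wave $\phi$ of frequency $1$, we take $a$ to be a sum of $O(1)$ translates of $\eta$, centred in $\Xi_0$, with $a \geq 1$ on $\Xi_0$. As $U_+ a(t,x) = U_- a(-t,x)$, Lemma \ref{kernel} with $1 \leq N \leq 2$ shows that $|U_+ a(z)| \lesssim \langle z \rangle^{-1/2} W_\red(z)$. Therefore
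\begin{equation}\label{red}
\int w |\phi|^2 \lesssim \M(\phi) \sup_{z_0 : w(z_0) > 0} \int \frac{W_\red(z-z_0)}{\langle z-z_0 \rangle^{1/2}} w(z)\ dz.
\end{equation}

The geometric input is that no chord of one cone points along the other.

\begin{lemma}[Transversality]\label{trans}
For all $z, z' \in \R \times \R^n$,
$$ |z-z'| \lesssim d_\blue(z) + d_\blue(z') + d_\red(z-z'). $$
The same holds with the colours exchanged.
\end{lemma}

\begin{proof}
Call the right-hand side $D$. Let $p = s(1,\theta)$ and $p' = s'(1,\theta')$ be points of $\Gamma_\blue$ nearest to $z$ and $z'$, and let $q = s''(1,-\theta'')$ be a point of $\Gamma_\red$ nearest to $z-z'$, so that $|q - p + p'| \leq D$. The linear functional
$$ \ell(t,x) := (1 + \theta \cdot \theta') t - (\theta + \theta') \cdot x $$
vanishes at $p$ and $p'$. Any two elements of $S$ have non-negative inner product, so $\ell(1,-\theta'') \geq 1$. Thus $|q| \lesssim |\ell(q)| = |\ell(q-p+p')| \lesssim D$, and $|z-z'| \leq |q| + D \lesssim D$. Time reversal gives the second claim.
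\end{proof}

\begin{corollary}[Crossing a cone]\label{cross}
Let $z_0 \in \R \times \R^n$. Every red wave $\phi$ of frequency $1$ obeys
\begin{equation}\label{flux}
\int W_\blue(z-z_0) |\phi(z)|^2\ dz \lesssim \M(\phi).
\end{equation}
Also, for every tube $T$ and every $L \geq 1$,
\begin{equation}\label{tubeflux}
\int_{LT} W_\red(z-z_0)\ dz \lesssim L^n.
\end{equation}
\end{corollary}

\begin{proof}
By translation we may take $z_0 = 0$. Let $A := \{ d_\blue \leq 1 \}$. If $z, z'$ lie in the same translate $A+y$, then Lemma \ref{trans} gives $W_\red(z-z') \lesssim \langle z-z' \rangle^{-n-2}$, which is integrable in $z$. So \eqref{red} with $w = 1_{A+y}$ yields $\int_{A+y} |\phi|^2 \lesssim \M(\phi)$ for all $y$. Since $A$ contains the unit ball about a point of $\Gamma_\blue$ nearest to $z$, we have
$$ W_\blue(z) \lesssim \int_{\R^{n+1}} 1_{A+y}(z) \langle y \rangle^{-n-2}\ dy, $$
and \eqref{flux} follows.

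Next, let $z(t) = (t, x + t\omega)$ be a line parallel to $T$. Then $z(t) - z(t') \in \Gamma_\blue$, so Lemma \ref{trans} gives $|t-t'| \lesssim d_\red(z(t)) + d_\red(z(t'))$. The set $\{ t : d_\red(z(t)) \leq 2^j \}$ thus has measure $O(2^j)$ for each $j \geq 0$, and hence $\int W_\red(z(t))\ dt \lesssim 1$. Integrating over the lines that make up $LT$ gives \eqref{tubeflux}.
\end{proof}

We can now extend \eqref{model} to all frequencies. Write $\Omega^r$ for the open $r$-neighbourhood of a set $\Omega$ in spacetime.

\begin{proposition}[Localisation to tubes]\label{local}
Let $\Omega \subset \R \times \R^n$ be measurable, and let $L \geq 1$. If $\phi$ is red of frequency $1$ and $\psi$ is blue of frequency $2^k$ with $k \geq 0$, then
$$ \| \phi \psi \|_{L^2(\Omega)}^2 \lesssim \left( \sup_T \| \phi \|_{L^2(\Omega^{2L} \cap LT)}^2 + L^{-1/2} \M(\phi) \right) \M(\psi), $$
where the supremum is over all tubes.
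\end{proposition}

\begin{proof}
We begin by smoothing the cutoff to $\Omega$. Fix a Schwartz function $\rho \geq 0$ on $\R^n$ with compactly supported Fourier transform and $\int_{|y|<1} \rho = 1$, and set
$$ \chi(t,x) := \int_{\R^n} 1_{\Omega^L}(t,x-y) \rho(y)\ dy, \qquad w := \chi |\phi|^2. $$
Since $\int_{|y| \geq L} \rho \lesssim L^{-1/2}$, we have
\begin{equation}\label{chi}
1_\Omega \leq \chi \lesssim 1_{\Omega^{2L}} + L^{-1/2}.
\end{equation}
Moreover, at each time the spatial Fourier transform of $w$ is supported within $O(1)$ of the origin, because this is true of both $\chi$ and $|\phi|^2$.

Write $\psi = U_- g$. Tile $\R^n$ by a grid of cubes $\alpha$ of diameter $\frac{1}{100}$, and put $\psi_\alpha := U_-(1_\alpha g)$ for the finitely many $\alpha$ that meet $\Xi_k$. At each time, $\int w \psi_\alpha \overline{\psi_{\alpha'}}\ dx$ vanishes unless $\dist(\alpha,\alpha') \lesssim 1$. Using $2|\psi_\alpha \psi_{\alpha'}| \leq |\psi_\alpha|^2 + |\psi_{\alpha'}|^2$ on the remaining terms and integrating in time, we get
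$$ \| \phi\psi \|_{L^2(\Omega)}^2 \leq \int w |\psi|^2 \lesssim \sum_\alpha \int w |\psi_\alpha|^2. $$
Apply \eqref{blue} to each $\psi_\alpha$, with $\xi_0$ any point of $\alpha \cap \Xi_k$. As $\sum_\alpha \M(\psi_\alpha) = \M(\psi)$, it remains to bound
$$ \int \frac{\chi(z) W_\blue(z-z_0)}{\langle x - x_0 - (t-t_0)\omega \rangle^{1/2}} |\phi(z)|^2\ dz $$
for an arbitrary point $z_0$ and unit vector $\omega$ with $\angle(\omega,e_1) \leq \pi/8$. Let $T$ be the tube whose axis passes through $z_0$ in the direction $(1,\omega)$. The region $\Omega^{2L} \cap LT$ contributes $O( \|\phi\|_{L^2(\Omega^{2L} \cap LT)}^2 )$. At any other point, either $\chi \lesssim L^{-1/2}$ by \eqref{chi}, or the denominator exceeds $L^{1/2}$. By \eqref{flux}, these points contribute $O(L^{-1/2} \M(\phi))$.
\end{proof}

\section{Selecting the exceptional rays}

After Proposition \ref{local}, all that we need is the following statement about the red wave.

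\begin{proposition}[Greedy selection]\label{rays}
Let $0 < \delta < 1$ and $L \geq 1$, and put $R := C_0 \delta^{-4} L^{2n}$, where $C_0 \geq 2$ is sufficiently large depending on $n$. For every red wave $\phi$ of frequency $1$ there are tubes $T_1,\ldots,T_m$, with $m \lesssim \delta^{-2} L^n$, such that every tube $T$ obeys
$$ \int_{LT \backslash (RT_1 \cup \ldots \cup RT_m)} |\phi|^2 \leq \delta^2 \M(\phi). $$
\end{proposition}

Let us first see how this gives Theorem \ref{main}. The function $|x - x_0 - (t-t_0)\omega|$ has Lipschitz constant less than $2$, so for every tube $T$ and all $r < r'$,
\begin{equation}\label{gap}
\dist\big( rT, (\R \times \R^n) \backslash r'T \big) \geq (r'-r)/2.
\end{equation}
Apply Proposition \ref{rays} with $L := \delta^{-4}$, and let $\Omega$ be the complement of $3RT_1 \cup \ldots \cup 3RT_m$. Since $R \geq 2L$, \eqref{gap} shows that $\Omega^{2L}$ misses every $RT_j$. Proposition \ref{local} then gives
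$$ \| \phi\psi \|_{L^2(\Omega)}^2 \lesssim \delta^2 \M(\phi) \M(\psi) $$
for all blue waves $\psi$ of any frequency $2^k \geq 1$. Each $3RT_j$ is covered by $O(R^n)$ tubes parallel to $T_j$, and we take $X$ to be the union of all these. Their number is
$$ O(mR^n) = O\big( (\delta^{-2} L^n)^{2n+1} \big) = O\big( \delta^{-2(2n+1)^2} \big), $$
as required.

\begin{proof}[Proof of Proposition \ref{rays}]
We may normalise $\M(\phi) = 1$. Having chosen $T_1,\ldots,T_{j-1}$, we stop if the desired inequality holds for all $T$. Otherwise we choose a tube $T_j$ such that
$$ \int_{E_j} |\phi|^2 > \delta^2, \qquad \hbox{where } E_j := LT_j \backslash (RT_1 \cup \ldots \cup RT_{j-1}). $$
Suppose that $m$ tubes have been chosen, and let $E := E_1 \cup \ldots \cup E_m$. For $i < j$, the set $E_i$ lies in $LT_i$ and $E_j$ misses $RT_i$, so $\dist(E_i,E_j) \geq R/4$ by \eqref{gap}. If $z_0 \in E_i$, then applying \eqref{tubeflux} to each of the tubes gives
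$$ \int_E \frac{W_\red(z-z_0)}{\langle z-z_0 \rangle^{1/2}}\ dz \lesssim L^n + \sum_{j \neq i} R^{-1/2} L^n \leq L^n + C_0^{-1/2} m \delta^2. $$
The $E_j$ are disjoint, so \eqref{red} with $w = 1_E$ now yields
$$ m \delta^2 \leq \int_E |\phi|^2 \lesssim L^n + C_0^{-1/2} m \delta^2, $$
with an implied constant independent of $C_0$. For large $C_0$ the last term can be absorbed into the left-hand side. Hence the selection stops after $O(\delta^{-2} L^n)$ steps. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
The estimate \eqref{basic} was not used in the argument; it is recovered from Proposition \ref{local} with $L=1$, together with \eqref{flux}. The hypothesis $n \geq 2$ entered only through \eqref{vdc}, which uses the curvature of the cone in a single direction.
\end{remark}

\end{document}
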